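\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{ytableau}
\usepackage[margin=1.1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\Gr}{\mathfrak G}
\newcommand{\Sh}{\mathbb S}
\newcommand{\cP}{\mathcal P}
\newcommand{\bx}{{\sf x}}
\newcommand{\by}{{\sf y}}
\newcommand{\wt}{{\tt wt}}
\newcommand{\supp}{{\tt supp}}
\newcommand{\ex}{{\tt ex}}
\newcommand{\KP}{{\tt KPrism}}
\newcommand{\ASM}{{\sf ASM}}
\newcommand{\id}{{\rm id}}

\begin{document}
\pagestyle{plain}
\title{Set-valued prism tableaux for Grothendieck polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

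\begin{abstract}
Weigandt and Yong wrote each Schubert polynomial as a sum over prism tableaux. We extend their model to a cancellation-free rule for double Grothendieck polynomials, and we prove their conjecture on interior faces, for every Coxeter group. The rule has no minimality condition, which is new even for Schubert polynomials. The same rule computes the $K$-polynomial of every alternating sign matrix variety, possibly with cancellation. In that generality no rule avoids cancellation, unless the polynomial hierarchy collapses.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Overview}
The {\bf double Grothendieck polynomials} $\Gr_w(x;y)$ of A.~Lascoux--M.-P.~Sch\"utzenberger \cite{LS82} are indexed by $w\in S_n$. Writing $x\oplus y=x+y-xy$ and $\partial_if=(f-s_if)/(x_i-x_{i+1})$, they are determined by
\[\Gr_{w_0}=\prod_{i+j\le n}(x_i\oplus y_j),\qquad \Gr_w=\partial_i\big((1-x_{i+1})\Gr_{ws_i}\big)\ \text{ if } w(i)<w(i+1).\]
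The lowest degree part of $\Gr_w(x;0)$ is the Schubert polynomial $\mathfrak S_w$.

A.~Weigandt--A.~Yong \cite[Theorem~1.1]{WY} proved that $\mathfrak S_w$ is the generating series for certain overlays of semistandard tableaux, the \emph{minimal prism tableaux with no unstable triples}. Weigandt \cite{Wei17} extended this to the multidegrees of all alternating sign matrix (ASM) varieties. Minimality discards every tableau that is not of the lowest possible degree, so neither rule sees the higher terms of $\Gr_w$. The extension to $K$-theory was left open in \cite[Section~4.5]{WY}, together with a conjecture intended as a step towards it. In view of \cite{Wei17}, the full question is:
\begin{quotation}
Is there a cancellation-free prism rule for Grothendieck polynomials, and more generally for the $K$-polynomials of ASM varieties?
\end{quotation}
We give one rule that is valid for all ASMs and is cancellation-free for all permutations (Theorem~\ref{thm:main}). We prove the conjecture (Theorem~\ref{thm:overlay}). Finally, we show that the answer for arbitrary ASMs is no, under a standard hypothesis of complexity theory (Theorem~\ref{thm:hard}).

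\subsection{The main results}
Let $\ASM(n)\supseteq S_n$ be the set of $n\times n$ matrices with entries in $\{0,\pm1\}$ whose nonzero entries in each row and column alternate in sign and sum to $1$. Let $r_A(i,j)$ be the sum of the entries in the northwest $i\times j$ corner of $A$. Thus $r_w(i,j)=\#\{t\le i:w(t)\le j\}$. Declaring $A\le A'$ when $r_A\ge r_{A'}$ makes $\ASM(n)$ a lattice that extends Bruhat order \cite{LS96}. The {\bf ASM variety} $X_A$ consists of the $n\times n$ matrices $(z_{ij})$ whose northwest $i\times j$ corners have rank at most $r_A(i,j)$. Let $\Gr_A(x;y)$ be its $K$-polynomial, where $z_{ij}$ has weight $(1-x_i)(1-y_j)$; see \cite{EKW}. For $A=w$ this is $\Gr_w$ \cite[Theorem~A]{KM05}.

As in \cite{Wei17}, a {\bf prism shape} $\Sh$ consists of a French Young diagram $\lambda_c\subseteq[1,d_c]\times[1,n-d_c]$ for each of finitely many colors $c$. We use matrix coordinates, and the southwest corner of $\lambda_c$ is $(d_c,1)$. A {\bf colored box} $\bx=(a,b)_c$ is a box $(a,b)\in\lambda_c$ together with its color. Let $A(\Sh)$ be the least ASM $A$ such that
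\[r_A(d_c,a+b-1)\le a-1\quad\text{for every colored box }(a,b)_c.\]
Every ASM arises in this way. The shape $\lambda(w)$ of \cite{WY} has one rectangle $[r+1,i]\times[1,j-r]$ for each $(i,j)$ in the essential set of $w$, where $r=r_w(i,j)$. It satisfies $A(\lambda(w))=w$. For both facts see \cite[Section~2.3]{Wei17}.

The colored box $\bx=(a,b)_c$ lies on the antidiagonal $D(\bx)=a+b-1$, and it spans the rectangle $R(\bx)=[a,d_c]\times[1,b]$. Write $\bx\prec\by$ if $D(\bx)\ne D(\by)$ and $R(\bx)$ fits inside $R(\by)$ after sliding zero or more steps northeast along the antidiagonals.

Fill each colored box $\bx=(a,b)_c$ with a nonempty set $T(\bx)\subseteq\{1,\ldots,a\}$. The largest element of $T(\bx)$ is a {\bf leading} label, and the others are {\bf extra} labels. Let $\KP(\Sh)$ be the set of fillings $T$ such that:
\begin{itemize}
\item[(K1)] if $\bx\prec\by$ then $\min T(\bx)\ge\max T(\by)$, with strict inequality if $D(\bx)>D(\by)$;
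\item[(K2)] no number is both a leading label and an extra label on the same antidiagonal; and
\item[(K3)] no number that appears on an antidiagonal can be inserted as a new extra label on that antidiagonal without violating (K1).
\end{itemize}
Within one color, (K1) says that the filling is a reverse semistandard set-valued tableau. The {\bf support} of $T$ is the set of cells
\[\supp(T)=\{(\ell,D(\bx)-\ell+1):\bx\text{ a colored box},\ \ell\in T(\bx)\}.\]
Let $\ex(T)$ be the number of these cells that come from extra labels, and put
\[\wt(T)=\prod_{(i,j)\in\supp(T)}(x_i\oplus y_j).\]

We also need the objects of \cite{WY}. An {\bf ordinary prism tableau} has a single label in each colored box, at most the row of the box, and is reverse semistandard in each color separately. When $A(\Sh)=w$, it is {\bf minimal} if its support has $\ell(w)$ cells. An {\bf unstable triple} consists of labels $\ell,\ell,\ell'$ on one antidiagonal, with $\ell<\ell'$, such that changing one of the $\ell$'s to $\ell'$ leaves an ordinary prism tableau. Write ${\tt Prism}(\Sh)$ for the set of minimal ordinary prism tableaux without unstable triples.

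\begin{theorem}\label{thm:main}
Let $\Sh$ be any prism shape and let $A=A(\Sh)$.
\begin{itemize}
\item[(I)] $\displaystyle \Gr_A(x;y)=\sum_{T\in\KP(\Sh)}(-1)^{\ex(T)}\wt(T)$.
\item[(II)] If $A=w$ is a permutation, then $\ex(T)=\#\supp(T)-\ell(w)$, so the sum is cancellation-free. Moreover, $\supp$ is a bijection from $\KP(\Sh)$ to the set of all (possibly nonreduced) pipe dreams for $w$.
\item[(III)] If $A=w$ is a permutation, then the elements of $\KP(\Sh)$ without extra labels are exactly the elements of ${\tt Prism}(\Sh)$.
\item[(IV)] The sum is also cancellation-free whenever $A$ is graded in the weak order on $\ASM(n)$, in the sense of Section~\ref{sec:weak}.
\end{itemize}
\end{theorem}

Taking $\Sh=\lambda(w)$, $y=0$ and the terms of lowest degree recovers \cite[Theorem~1.1]{WY}. Part (III) describes those tableaux without reference to $\ell(w)$: they are the ordinary prism tableaux that satisfy (K1), and in which no label can be lowered to another number on its antidiagonal while preserving (K1).

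\begin{example}
Let $w=42513$, as in \cite[Example~1.3]{WY}. Then $\lambda(w)$ consists of a $1\times3$ rectangle of color $\alpha$, a $3\times1$ rectangle of color $\beta$, and a $2\times2$ square of color $\gamma$. Since $(2,1)_\gamma\prec(1,1)_\beta$, condition (K1) forces every entry except two sets $X$ and $Y$:
\[\ytableausetup{boxsize=2.3em,aligntableaux=center}
\begin{ytableau}
1_\alpha1_\beta&1_\alpha&1_\alpha\\
2_\beta2_\gamma&X_\gamma\\
3_\beta3_\gamma&Y_\gamma
\end{ytableau}
\qquad \max X<\min Y,\quad Y\subseteq\{1,2,3\}.\]
The antidiagonal of $X$ contains the leading label $1_\alpha$. So $X=\{1,2\}$ violates (K2) and $X=\{2\}$ violates (K3). There remain $X=\{1\}$ and $Y=\{2\},\{3\},\{2,3\}$. Hence $\Gr_w(x;0)=x_1^3x_2x_3(x_2+x_3-x_2x_3)$.\qed
\end{example}

The extra labels can be summed out, so that the original tableaux of \cite{WY} already compute $\Gr_w$. For $T\in{\tt Prism}(\Sh)$, let ${\tt free}(T)$ be the set of cells $(\ell,D(\bx)-\ell+1)$ such that $\ell\ge1$ is smaller than the label of $\bx$ and lowering that label to $\ell$ preserves (K1).

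\begin{corollary}\label{cor:free}
If $A(\Sh)=w$, then
\[\Gr_w(x;y)=\sum_{T\in{\tt Prism}(\Sh)}\wt(T)\prod_{(i,j)\in{\tt free}(T)}(1-x_i)(1-y_j).\]
\end{corollary}

Now let $W$ be any Coxeter group. For a simple reflection $s$, let $s*v$ be the longer of $v$ and $sv$. The {\bf Demazure product} of a word is defined by $\delta(\emptyset)=\id$ and $\delta(s,Q')=s*\delta(Q')$. We regard subwords as sets of positions.

\begin{theorem}\label{thm:overlay}
Suppose that $w\in W$ is the least upper bound of $u_1,\ldots,u_k$ in Bruhat order. Then every word $Q$ with $\delta(Q)=w$ is a union of subwords $Q_1,\ldots,Q_k$ with $\delta(Q_c)=u_c$.
\end{theorem}

The interior faces of a subword complex for $w$ are the complements of the subwords with Demazure product $w$ \cite[Theorem~3.7]{KM04}. Also, a permutation is the least upper bound of the biGrassmannian permutations attached to its essential set \cite{LS96}. Therefore Theorem~\ref{thm:overlay} proves \cite[Conjecture~4.6]{WY}.

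Our last result limits any improvement of Theorem~\ref{thm:main}(I). For $A\in\ASM(n)$, let $\kappa(A)$ be the coefficient of $x_1^{n-1}x_2^{n-2}\cdots x_{n-1}$ in $\Gr_A$.

\begin{theorem}\label{thm:hard}
Deciding whether $\kappa(A)=0$ is ${\sf C_=P}$-complete. Consequently, $A\mapsto|\kappa(A)|$ is not in ${\sf \#P}$, unless the polynomial hierarchy collapses to its second level.
\end{theorem}

Suppose one had a cancellation-free rule for all $\Gr_A$, whose objects have polynomial size and can be recognized and weighted in polynomial time. Such a rule would place $|\kappa|$ in ${\sf \#P}$, whether or not it uses prism tableaux.

\subsection{Organization}
Section~2 explains how overlays enter $K$-theory and proves Theorem~\ref{thm:overlay}. Theorem~\ref{thm:main} and Corollary~\ref{cor:free} are proved in Section~3, and Theorem~\ref{thm:hard} in Section~4. Section~5 discusses related work and two special shapes.

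\section{Main idea of the model}

Let $\cP_0=\{(i,j):i,j\ge1,\ i+j\le n\}$. For a cell $p=(i,j)$, put $D(p)=i+j-1$ and $\wt(p)=x_i\oplus y_j$. Order the cells by rows from bottom to top, and from left to right within each row. Given $\cP=\{p_1<\cdots<p_N\}\subseteq\cP_0$, we always write
\[j_t=D(p_t)\qquad\text{and}\qquad\delta(\cP)=\delta(s_{j_N},\ldots,s_{j_1}).\]
We call $\cP$ a {\bf pipe dream} for $\delta(\cP)$. Note that $\delta(\cP_0)=w_0$.

We use one fact from Gr\"obner geometry. Under an antidiagonal term order, the initial ideal of $X_A$ is generated by square-free monomials in $\{z_p:p\in\cP_0\}$, and the complement of $\cP\subseteq\cP_0$ is a face of its Stanley--Reisner complex if and only if $\delta(\cP)\ge A$. This is \cite[Theorem~B]{KM05} for permutations; for ASMs see \cite[Section~7.2]{Knu} and \cite[Proposition~1.3]{Wei17}. The formula for the $K$-polynomial of a Stanley--Reisner ring \cite[Theorem~1.13]{MS} now gives
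\begin{equation}\label{eqn:K}
\Gr_A=\sum_{\delta(\cP)\ge A}\ \prod_{p\in\cP}\wt(p)\prod_{p\in\cP_0\setminus\cP}(1-\wt(p))=\sum_{\cP\subseteq\cP_0}c_A(\cP)\prod_{p\in\cP}\wt(p),
\end{equation}
where
\begin{equation}\label{eqn:c}
c_A(\cP)=\sum_{\cP'\subseteq\cP}(-1)^{\#(\cP\setminus\cP')}\,[\delta(\cP')\ge A].
\end{equation}
Here $[\,\cdot\,]$ is $1$ for a true statement and $0$ for a false one.

If $A$ is the least upper bound of $u_1,\ldots,u_k$, the indicator in (\ref{eqn:c}) is a product of $k$ indicators. M\"obius inversion turns such a product into a signed sum over overlays. To make this precise we need the following lemma, which is a form of the Euler characteristic computation in \cite{KM04}.

\begin{lemma}\label{lem:euler}
For any word $Q$ and any element $u$ of a Coxeter group,
\[\sum_{P\subseteq Q,\ \delta(P)=u}(-1)^{\#P-\ell(u)}=[\delta(Q)\ge u].\]
\end{lemma}
\begin{proof}
Call the sum $f(Q,u)$. The claim is clear for $Q=\emptyset$. Let $Q=(s,Q')$ and $v=\delta(Q')$, and use induction. If $su>u$, no subword that uses the first letter has product $u$, so $f(Q,u)=f(Q',u)=[v\ge u]$. If $su<u$, the subwords that use the first letter contribute $f(Q',su)-f(Q',u)$, so $f(Q,u)=f(Q',su)=[v\ge su]$. In both cases the result equals $[s*v\ge u]$, by the lifting property \cite[Proposition~2.2.7]{BB}.
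\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:overlay}]
For $P\subseteq Q$, let
\[g(P)=\sum\prod_{c=1}^k(-1)^{\#Q_c-\ell(u_c)},\]
the sum being over all $(Q_1,\ldots,Q_k)$ with union $P$ and $\delta(Q_c)=u_c$ for each $c$. For every $Q'\subseteq Q$, Lemma~\ref{lem:euler} gives
\[\sum_{P\subseteq Q'}g(P)=\prod_{c=1}^k[\delta(Q')\ge u_c]=[\delta(Q')\ge w]=\sum_{P\subseteq Q'}(-1)^{\#P-\ell(w)}[\delta(P)=w].\]
By M\"obius inversion, $g(P)=(-1)^{\#P-\ell(w)}[\delta(P)=w]$. Hence $g(Q)\ne0$, so the sum defining $g(Q)$ is nonempty.
\end{proof}

This argument does not say which overlay survives the cancellation. To select one, we will write $c_A(\cP)$ as a product of operators, one for each cell of $\cP$. Each operator peels some colored boxes off a single antidiagonal of $\Sh$. The conditions (K1)--(K3) say that $T$ is the record of such a peeling.

\section{Proof of Theorem~\ref{thm:main}}

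\subsection{BiGrassmannian permutations and weak order}\label{sec:weak}
Let
\[\mathbb B=\{(i,j,r):0\le r<\min(i,j),\ i+j-r\le n\},\qquad D(i,j,r)=j.\]
We recall some facts from \cite{LS96}; see also \cite[Section~3]{Wei17}. The lattice $\ASM(n)$ is distributive. Its join-irreducibles are the biGrassmannian permutations $u_\xi$ for $\xi\in\mathbb B$, and $A\ge u_{(i,j,r)}$ if and only if $r_A(i,j)\le r$. With $m_+=\max(m,0)$, the rank function of $u_{(i',j',r')}$ is
\begin{equation}\label{eqn:rank}
(i,j)\mapsto\min\big(i,\ j,\ r'+(i-i')_++(j-j')_+\big).
\end{equation}
So Bruhat order induces the following order on $\mathbb B$:
\begin{equation}\label{eqn:order}
(i,j,r)\le(i',j',r')\iff r'+(i-i')_++(j-j')_+\le r.
\end{equation}
By Birkhoff's theorem, $A\mapsto I(A):=\{\xi:u_\xi\le A\}$ identifies $\ASM(n)$ with the lattice of order ideals of $\mathbb B$.

Define the {\bf type} of the colored box $\bx=(a,b)_c$ to be $\tau(\bx)=(d_c,a+b-1,a-1)\in\mathbb B$. Then $I(A(\Sh))$ is the ideal generated by the types of the colored boxes. A box of type $(i,j,r)$ spans the rectangle $[r+1,i]\times[1,j-r]$. After sliding $t\ge0$ steps, this fits in the rectangle of a box of type $(i',j',r')$ if and only if $(i-i')_+\le t\le r-r'-(j-j')_+$. Comparing with (\ref{eqn:order}),
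\begin{equation}\label{eqn:prec}
\bx\prec\by\iff\tau(\bx)<\tau(\by)\text{ and }D(\bx)\ne D(\by).
\end{equation}

For $1\le j<n$, define $\pi_jA$ by letting $I(\pi_jA)$ be the ideal generated by
\[\{\xi\in I(A):D(\xi)\ne j\}.\]
Equivalently, $\pi_jA$ is the least ASM whose rank function agrees with $r_A$ outside column $j$. Up to transposition, these are the operators that define the {\bf weak order} of Z.~Hamaker--V.~Reiner \cite{HR}, in the form given in \cite{EKW}. For a permutation $v$, $\pi_jv$ is the shorter of $v$ and $s_jv$ \cite[Remark~3.3]{HR}. Call $A$ {\bf graded} if all sequences of steps $A'\mapsto\pi_jA'\ne A'$ that lead from $A$ to $\id$ have the same length. Every permutation is graded.

If $v\in S_n$ and $s_jv<v$, then $j+1$ appears before $j$ in the one-line notation of $v$. Hence
\begin{equation}\label{eqn:max}
r_v(i,j)=\max\big(r_v(i,j-1),\ r_v(i,j+1)-1\big)\quad\text{for all }i.
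\end{equation}

\begin{lemma}\label{lem:adjoint}
For $A\in\ASM(n)$ and $v\in S_n$, we have $A\le s_j*v$ if and only if $\pi_jA\le v$.
\end{lemma}
\begin{proof}
Put $v'=s_j*v$. The functions $r_v$ and $r_{v'}$ agree outside column $j$. So if $A\le v'$, then $I(v)$ contains the generators of $I(\pi_jA)$. Conversely, if $\pi_jA\le v$, then $r_{v'}\le r_A$ outside column $j$. In column $j$, (\ref{eqn:max}) gives
\[r_{v'}(i,j)\le\max\big(r_A(i,j-1),\ r_A(i,j+1)-1\big)\le r_A(i,j).\qedhere\]
\end{proof}

A {\bf walk} to $A$ along $\cP=\{p_1<\cdots<p_N\}$ is a sequence of ASMs $\id=A_0,A_1,\ldots,A_N=A$ such that
\begin{equation}\label{eqn:walk}
\pi_{j_t}A_t\ne A_t\quad\text{and}\quad A_{t-1}\in\{A_t,\pi_{j_t}A_t\}\qquad(1\le t\le N).
\end{equation}
Step $t$ is a {\bf pause} if $A_{t-1}=A_t$.

\begin{lemma}\label{lem:walks}
$c_A(\cP)=\sum(-1)^{\#\text{\rm pauses}}$, the sum being over all walks to $A$ along $\cP$.
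\end{lemma}
\begin{proof}
By Lemma~\ref{lem:adjoint}, $\delta(\cP)\ge A$ if and only if $\pi_{j_1}\cdots\pi_{j_N}A=\id$. The same holds for each subset of $\cP$. Extend the $\pi_j$ linearly to the free abelian group on $\ASM(n)$. By (\ref{eqn:c}), $c_A(\cP)$ is the coefficient of $\id$ in
\[(\pi_{j_1}-1)\cdots(\pi_{j_N}-1)A.\]
Expand from the right, noting that $(\pi_j-1)A'=0$ whenever $\pi_jA'=A'$.
\end{proof}

\subsection{Peeling a prism shape}
Fix $\Sh$ and let $B$ be its set of colored boxes. The types of these boxes may form only a small part of $I(A(\Sh))$. We show that they nevertheless suffice to follow every walk.

Say that $A'\in\ASM(n)$ is {\bf adapted} if each maximal element of $I(A')$ is the type of a colored box. Both $A(\Sh)$ and $\id$ are adapted. Put
\[B(A')=\{\bx\in B:\tau(\bx)\in I(A')\}.\]
If $A'$ is adapted, then the types of the boxes in $B(A')$ generate $I(A')$. So $A'\mapsto B(A')$ is injective on adapted ASMs.

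\begin{lemma}\label{lem:adapted}
If $A'$ is adapted, then so is $\pi_jA'$.
\end{lemma}
\begin{proof}
Let $\xi=(i,h,r)$ be maximal in $I(\pi_jA')$. Then $h\ne j$. Choose a maximal element $\eta=(i',h',r')$ of $I(A')$ with $\xi\le\eta$. By hypothesis, $\eta=\tau(\by)$ for a colored box $\by$.

Put $t=(i-i')_+$ and $\zeta=(i',h,r-t)$. By (\ref{eqn:order}),
\begin{equation}\label{eqn:zeta}
r'+(h-h')_+\le r-t.
\end{equation}
Thus $r-t\ge0$ and $i'+h-(r-t)\le i'+h'-r'\le n$. Also $r-t<h$ and $r-t<i-t\le i'$. So $\zeta\in\mathbb B$, and (\ref{eqn:order}) and (\ref{eqn:zeta}) give $\xi\le\zeta\le\eta$. Since $D(\zeta)=h\ne j$, we have $\zeta\in I(\pi_jA')$. The maximality of $\xi$ forces $\zeta=\xi$, that is, $i'=i$.

Now (\ref{eqn:zeta}) says that $r\ge r'$ and $h-r\le h'-r'$. Hence the box $(r+1,h-r)$ lies in $R(\by)$, which is contained in the Young diagram of the color of $\by$. In that color, this box has type $\xi$.
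\end{proof}

For $J\subseteq B$, define
\[C_j(J)=\{\bx\in J: D(\bx)=j\text{ and there is no }\by\in J\text{ with }\bx\prec\by\}.\]

\begin{proposition}\label{prop:peel}
If $A'$ is adapted, then $B(\pi_jA')=B(A')\setminus C_j(B(A'))$.
\end{proposition}
\begin{proof}
Both sides are subsets of $B(A')$ that contain all of its boxes off antidiagonal $j$. So let $\bx\in B(A')$ with $D(\bx)=j$.

If $\bx\prec\by$ for some $\by\in B(A')$, then $\tau(\by)$ is one of the generators of $I(\pi_jA')$. Hence $\bx\in B(\pi_jA')$.

Conversely, suppose $\bx\in B(\pi_jA')$. Choose a maximal element $\eta\ge\tau(\bx)$ of $I(\pi_jA')$. Then $D(\eta)\ne j$, and $\eta=\tau(\by)$ for some colored box $\by$ by Lemma~\ref{lem:adapted}. Thus $\by\in B(A')$, and $\bx\prec\by$ by (\ref{eqn:prec}).
\end{proof}

\subsection{Tableaux and walks}
From now on, identify a label $\ell$ on antidiagonal $j$ with the cell $(\ell,j-\ell+1)\in\cP_0$. The leading label of $\bx$ is then the earliest cell of $T(\bx)$. Condition (K1) says that if $\bx\prec\by$, then every cell of $T(\bx)$ comes before every cell of $T(\by)$.

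\begin{proposition}\label{prop:bijection}
The elements of $\KP(\Sh)$ with support $\cP=\{p_1<\cdots<p_N\}$ are in bijection with the walks to $A(\Sh)$ along $\cP$. Under this bijection, $B(A_t)$ is the set of boxes whose leading label is among $p_1,\ldots,p_t$, and $C_{j_t}(B(A_t))$ is the set of boxes that contain $p_t$. The number of pauses is $\ex(T)$.
\end{proposition}
\begin{proof}
Consider the chains $\emptyset=J_0\subseteq J_1\subseteq\cdots\subseteq J_N=B$ such that
\begin{equation}\label{eqn:chain}
C_t':=C_{j_t}(J_t)\ne\emptyset\quad\text{and}\quad J_{t-1}\in\{J_t,\ J_t\setminus C_t'\}\qquad(1\le t\le N).
\end{equation}
By Lemma~\ref{lem:adapted}, every ASM obtained from $A(\Sh)$ by applying the $\pi_j$ is adapted. Work downwards from $t=N$, using Proposition~\ref{prop:peel} and the injectivity of $A'\mapsto B(A')$ on adapted ASMs. This shows that $J_t=B(A_t)$ is a bijection from walks to chains. It remains to match chains with tableaux.

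Let $T\in\KP(\Sh)$ have support $\cP$. Let $J_t$ be the set of boxes whose leading label is among $p_1,\ldots,p_t$. We claim that
\begin{equation}\label{eqn:recover}
p_t\in T(\bx)\iff\bx\in C_t'.
\end{equation}
If $p_t\in T(\bx)$, then $\bx\in J_t$. By (K1), the labels of each $\by\succ\bx$ come after $p_t$, so $\by\notin J_t$. Thus $\bx\in C_t'$. Conversely, suppose $\bx\in C_t'$ but $p_t\notin T(\bx)$. Then $p_t$ comes after the leading label of $\bx$, and hence after all labels of each $\by\prec\bx$. It comes before all labels of each $\by\succ\bx$, because such $\by$ are not in $J_t$. So $p_t$ can be inserted in $\bx$ as an extra label, contrary to (K3). This proves (\ref{eqn:recover}).

It follows that $C_t'\ne\emptyset$ and that the chain determines $T$. By (K2), $p_t$ is leading in all boxes of $C_t'$ or in none. Accordingly $J_{t-1}=J_t\setminus C_t'$ or $J_{t-1}=J_t$. So (\ref{eqn:chain}) holds, and the second case occurs $\ex(T)$ times.

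Now start with a chain satisfying (\ref{eqn:chain}), and define $T$ by (\ref{eqn:recover}). Each $\bx$ lies in $J_t\setminus J_{t-1}$ for a unique $t$. Then $\bx\in C_t'$, and $\bx\notin C_s'$ for $s<t$. So $T(\bx)$ is nonempty, with leading label $p_t$. Thus $T$ has the given chain, its support is $\cP$, and (K2) holds.

If $\bx\prec\by$ and $p_t\in T(\bx)$, then $\by\notin J_t$, so all labels of $\by$ come after $p_t$. This is (K1). The box $(d_c,1)_c$ lies on antidiagonal $d_c$, so its labels are at most $d_c$. By (K1), all labels in row $a$ are then at most $a$. Finally, suppose $p_t$ can be inserted in $\bx$ as an extra label. Then $\bx\in J_t$, and no $\by\succ\bx$ is in $J_t$. So $\bx\in C_t'$, and $p_t$ was already in $T(\bx)$. This is (K3).
\end{proof}

\subsection{Conclusion of the proof of Theorem~\ref{thm:main}}
(I): Combine (\ref{eqn:K}), Lemma~\ref{lem:walks} and Proposition~\ref{prop:bijection}.

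(IV): If $A$ is graded, all walks to $A$ have the same number $L$ of steps that are not pauses. So $\ex(T)=\#\supp(T)-L$. Every monomial of degree $m$ in $(-1)^{\ex(T)}\wt(T)$ therefore has sign $(-1)^{m-L}$, and nothing cancels.

(II): Here $L=\ell(w)$. Every term of a walk to $w$ is a permutation, and for permutations (\ref{eqn:walk}) is equivalent to $A_t=s_{j_t}*A_{t-1}$. So there is exactly one walk to $w$ along $\cP$ if $\delta(\cP)=w$, and there is none otherwise. Now apply Proposition~\ref{prop:bijection}.

(III): For $\cP=\{p_1<\cdots<p_N\}$, write $v_t=\delta(\{p_1,\ldots,p_t\})$.

\begin{claim}\label{claim:greedy}
Let $U$ be an ordinary prism tableau with $\supp(U)\subseteq\cP$. If $\bx$ has label $p_t$ in $U$, then $\bx\in B(v_t)$.
\end{claim}
\begin{proof}
We use induction on $t$. Let $\tau(\bx)=(i,j,r)$, so $j=j_t$. The left and lower neighbors of $\bx$ in its color have types $(i,j-1,r)$ and $(i,j+1,r+1)$, and their labels come before $p_t$. Since $v_s\le v_t$ for $s\le t$, induction gives
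\[r_{v_t}(i,j-1)\le r\quad\text{and}\quad r_{v_t}(i,j+1)\le r+1.\]
If a neighbor does not exist, its inequality is automatic, because then $j-1=r$ or $i=r+1$, respectively. As $s_jv_t<v_t$, (\ref{eqn:max}) gives $r_{v_t}(i,j)\le r$.
\end{proof}

By the claim, $\delta(\supp(U))\ge w$ for every ordinary prism tableau $U$. So $\#\supp(U)\ge\ell(w)$, and if $U$ is minimal, then its support is a pipe dream for $w$.

Fix a pipe dream $\cP$ for $w$ with $\ell(w)$ cells, and let $T_\cP\in\KP(\Sh)$ be the tableau with support $\cP$. By (II), the tableaux $T_\cP$ are exactly those without extra labels, and they are minimal. In $T_\cP$, the label of $\bx$ is $p_t$ for the least $t$ with $\bx\in B(v_t)$. So by Claim~\ref{claim:greedy}, $T_\cP$ has entrywise the largest numbers among all ordinary prism tableaux with support in $\cP$. An unstable triple would let us increase a label and keep the support in $\cP$. Hence $T_\cP\in{\tt Prism}(\Sh)$.

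Finally, let $U\ne T_\cP$ be an ordinary prism tableau with support $\cP$. Choose a box $\bx$ where they differ, such that they agree at the left and lower neighbors of $\bx$ in its color. Let $\ell<\ell'$ be the labels of $\bx$ in $U$ and $T_\cP$. Changing this $\ell$ to $\ell'$ in $U$ gives an ordinary prism tableau. Its support is contained in $\cP$ and has at least $\ell(w)$ cells, so it equals $\cP$. Hence $\ell$ occurs a second time on the antidiagonal of $\bx$ in $U$. The number $\ell'$ also occurs there, since $\supp(U)=\supp(T_\cP)$. So $U$ has an unstable triple.\qed

\begin{proof}[Proof of Corollary~\ref{cor:free}]
Deleting the pauses from a walk to $w$ leaves the walk of some $T\in{\tt Prism}(\Sh)$. Conversely, fix such a $T$ and a cell $p\notin\supp(T)$. Let $J$ be the set of boxes whose label comes before $p$. By (\ref{eqn:chain}), a pause can be added at $p$ if and only if $C_{D(p)}(J)\ne\emptyset$, regardless of which other pauses are added. This condition says that some $\bx$ on the antidiagonal of $p$ is labeled before $p$, while every $\by\succ\bx$ is labeled after $p$. That is, $p\in{\tt free}(T)$. By (K3), ${\tt free}(T)$ is disjoint from $\supp(T)$. So the terms of Theorem~\ref{thm:main}(I) that reduce to $T$ add up to $\wt(T)\prod_{p\in{\tt free}(T)}(1-\wt(p))$.
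\end{proof}

\section{Proof of Theorem~\ref{thm:hard}}

\subsection{Encoding a bipartite graph}
Set $y=0$ in (\ref{eqn:K}). Only $\cP=\cP_0$ contributes to $x_1^{n-1}\cdots x_{n-1}$, so $\kappa(A)=c_A(\cP_0)$. Group the terms of (\ref{eqn:c}) by $v=\delta(\cP')$. Since $\delta(\cP_0)=w_0\ge v$, Lemma~\ref{lem:euler} gives
\begin{equation}\label{eqn:kappa}
\kappa(A)=(-1)^{\binom n2}\sum_{v\in S_n,\ v\ge A}(-1)^{\ell(v)}.
\end{equation}
For a graph $G$, let $\chi(G)=\sum_H(-1)^{\#H}$, summed over the independent sets $H$ of $G$.

\begin{proposition}\label{prop:graph}
Let $G$ be a bipartite graph with nonempty parts $\{a_1,\ldots,a_p\}$ and $\{b_1,\ldots,b_q\}$, and let $n=2p+2q+2$. One can construct in polynomial time an $A\in\ASM(n)$ with $\kappa(A)=\pm\chi(G)$.
\end{proposition}
\begin{proof}
Let $A$ be the least ASM whose rank function $r$ satisfies
\[\begin{array}{lll}
({\rm N}_i)&r(i,\ q+2i+1)\le i-1&(1\le i\le p),\\
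({\rm W}_j)&r(p+2j+1,\ j)\le j-1&(1\le j\le q),\\
({\rm Z})&r(p+1,\ q+1)\le0,&\\
({\rm S}_i)&r(n-i-1,\ q+2i+1)\le q+i&(0\le i\le p),\\
({\rm E}_j)&r(p+2j+1,\ n-j-1)\le p+j&(0\le j\le q),\\
({\rm G}_{ij})&r(p+2j,\ q+2i)\le i+j-1&(a_ib_j\text{ an edge of }G).
\end{array}\]
Each condition corresponds to a triple in $\mathbb B$. So $r_A$ is the pointwise minimum of the corresponding functions (\ref{eqn:rank}), and it is computable in polynomial time. A permutation $v$ satisfies $v\ge A$ if and only if $r_v$ satisfies all the conditions.

The only condition on row $i\le p$ of $r_v$ is $({\rm N}_i)$, and the only condition on column $j\le q$ is $({\rm W}_j)$. In (\ref{eqn:kappa}), write the indicator of each of these $p+q$ conditions as $1$ minus the indicator of its negation, and expand. A term that places no condition on row $i$ sums to zero, because $v\mapsto vs_i$ reverses the sign and changes $r_v$ only in row $i$. Similarly, $v\mapsto s_jv$ cancels any term that places no condition on column $j$. Hence
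\[\kappa(A)=\pm\sum_{v\in\Omega}(-1)^{\ell(v)},\]
where $\Omega$ is the set of permutations that violate every $({\rm N}_i)$ and $({\rm W}_j)$ and satisfy the remaining conditions.

Ignore the $({\rm G}_{ij})$ for the moment. The other requirements for $v\in\Omega$ read
\begin{align*}
v(1),\ldots,v(i),\ \ v(n-i),\ldots,v(n)&\le q+2i+1&&(0\le i\le p),\\
v^{-1}(1),\ldots,v^{-1}(j),\ \ v^{-1}(n-j),\ldots,v^{-1}(n)&\le p+2j+1&&(0\le j\le q),\\
v(1),\ldots,v(p+1)&>q+1.
\end{align*}
By the second line with $j=q$, the values $1,\ldots,q$ occur in positions at most $n-p-1$. So $v(n-i)\ge q+1$ for $0\le i\le p$. The first line with $i=0$ then gives $v(n)=q+1$. For $i\ge1$, both $v(i)$ and $v(n-i)$ lie in $[q+1,q+2i+1]$, and induction on $i$ yields
\[\{v(i),v(n-i)\}=\{q+2i,\ q+2i+1\}\qquad(1\le i\le p).\]
The same argument applied to $v^{-1}$ gives $v^{-1}(n)=p+1$ and
\[\{v^{-1}(j),v^{-1}(n-j)\}=\{p+2j,\ p+2j+1\}\qquad(1\le j\le q).\]
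These equations account for every position and every value exactly once. So they describe $2^{p+q}$ permutations, and each of these meets the three requirements.

Encode such a permutation by
\[H(v)=\{a_i:v(i)=q+2i\}\cup\{b_j:v^{-1}(j)=p+2j\}.\]
Adding one vertex to $H(v)$ multiplies $v$ by a transposition. So $(-1)^{\ell(v)}=\pm(-1)^{\#H(v)}$, with a sign independent of $v$. Now count the positions $t\le p+2j$ with $v(t)\le q+2i$. They are $1,\ldots,i-1$ and $v^{-1}(1),\ldots,v^{-1}(j-1)$, together with $i$ if $a_i\in H(v)$ and $v^{-1}(j)$ if $b_j\in H(v)$. Thus
\[r_v(p+2j,\ q+2i)=i+j-2+[a_i\in H(v)]+[b_j\in H(v)].\]
So all the $({\rm G}_{ij})$ hold if and only if $H(v)$ is independent.
\end{proof}

\subsection{Conclusion of the proof of Theorem~\ref{thm:hard}}
The class ${\sf C_=P}$ consists of the problems that ask whether two ${\sf \#P}$ functions agree. By (\ref{eqn:kappa}), our problem is in this class.

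For a formula $\phi(t_1,\ldots,t_m)$ in conjunctive normal form, let ${\rm gap}(\phi)$ be the number of satisfying assignments with $t_1$ true, minus the number with $t_1$ false. Deciding whether ${\rm gap}(\phi)=0$ is ${\sf C_=P}$-complete, by the parsimonious Cook--Levin theorem.

We build a formula $F$ without negations, in the variables $z_0$ and $t_i,\bar t_i,z_i$ ($1\le i\le m$). Take the clauses of $\phi$, replace each $\neg t_i$ by $\bar t_i$, and add the clauses
\[t_i\vee\bar t_i,\ \ t_i\vee z_i\ \ (i\ge1),\qquad \bar t_i\vee z_i\ \ (i\ge2),\qquad t_1\vee z_0,\qquad \bar t_1\vee z_0\vee z_1.\]
Let $G$ be the incidence graph between the variables and the clauses of $F$. An independent set of $G$ consists of a set $H$ of variables and any set of clauses that miss $H$. The signed sum over the latter vanishes unless $H$ meets every clause. So $\chi(G)=\sum(-1)^{\#H}$, summed over the satisfying assignments $H$ of $F$.

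Fix the values of all $t_i$ and $\bar t_i$, and sum over the $z$'s. If $t_i$ and $\bar t_i$ are both true for some $i$, then $z_i$ is unconstrained and the sum is zero. So we may assume that exactly one of each pair is true, which makes the $t_i$ a satisfying assignment of $\phi$. For $i\ge2$, the variable $z_i$ must be true, so $t_i,\bar t_i,z_i$ contribute the factor $1$. The variables $t_1,\bar t_1,z_0,z_1$ contribute $(-1)^3=-1$ if $t_1$ is false, and $-(-1-1+1)=1$ if $t_1$ is true. Hence $\chi(G)={\rm gap}(\phi)$. By Proposition~\ref{prop:graph}, our problem is ${\sf C_=P}$-complete.

If $|\kappa|\in{\sf \#P}$, then deciding $\kappa(A)\ne0$ is in ${\sf NP}$, and so ${\sf C_=P}\subseteq{\sf coNP}$. Toda's theorem \cite{Toda} states that ${\sf PH}\subseteq{\sf P}^{\sf \#P}$. A nondeterministic machine can guess the answers of a ${\sf \#P}$ oracle and check them with a ${\sf C_=P}$ oracle. Therefore ${\sf PH}\subseteq{\sf NP}^{\sf C_=P}\subseteq{\sf NP}^{\sf coNP}=\Sigma_2^{\sf p}$.\qed

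\section{Further discussion}

\subsection{Comparisons to the literature}
The closest earlier results are those of \cite{WY} and \cite{Wei17}. Both concern multidegrees and both impose minimality. Pipe dreams \cite{FK,KM04} and bumpless pipe dreams \cite{Wei21} compute every $\Gr_w$, and we rely on the former through (\ref{eqn:K}). Rules by set-valued tableaux were known for Grassmannian \cite{Buch}, vexillary \cite{KMY}, $321$-avoiding \cite{Mat} and $1432$-avoiding \cite{FG} permutations. The inversions tableaux of \cite{AF} are a different model for $\mathfrak S_w$ that also reduces to semistandard tableaux.

The operators $\pi_j$ are due to Hamaker--Reiner \cite{HR}. L.~Escobar--P.~Klein--A.~Weigandt \cite{EKW} introduced the polynomials $\Gr_A$, proved divided difference recurrences for them, and related the lengths of chains in weak order to codimension and equidimensionality. C.~Defant \cite{Def} extended the operators to all Coxeter groups. He used them to prove that certain unions of subword complexes are vertex decomposable, settling a conjecture of \cite{EKW} on Cohen--Macaulayness. Section~\ref{sec:weak} uses this circle of ideas. The passage from weak order to tableaux of a fixed prism shape is made by Lemma~\ref{lem:adapted} and Propositions~\ref{prop:peel} and~\ref{prop:bijection}.

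The free cells of Corollary~\ref{cor:free} play the role of the absorbable letters of \cite{KM04}. The proof of Theorem~\ref{thm:overlay} is an Euler characteristic analogue of J.~Herzog's resolution of a sum of monomial ideals \cite{Her}. The method of excluding combinatorial rules by ${\sf C_=P}$-completeness comes from C.~Ikenmeyer--I.~Pak--G.~Panova \cite{IPP}. Our formula $F$ is a variation on the reduction by which B.~Roune--E.~S\'aenz-de-Cabez\'on \cite{RS} showed that Euler characteristics are hard to compute.

\subsection{The reduction to set-valued tableaux}
Suppose $\Sh$ has one color. By (K1), different boxes on an antidiagonal carry disjoint sets, so (K2) and (K3) hold automatically. Thus $\KP(\Sh)$ consists of all reverse semistandard set-valued tableaux of shape $\lambda_1$ with entries at most $d_1$. Theorem~\ref{thm:main} becomes the known rule for Grassmannian permutations \cite{Buch,KMY}, in reversed form.

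If $w$ is Grassmannian and $\Sh=\lambda(w)$, all the $d_c$ are equal. Colored boxes in the same position then have the same type, so by Proposition~\ref{prop:bijection} they carry the same set. Forgetting the colors gives the one-color tableau with the same walk.

For arbitrary $w$, let $T\in\KP(\lambda(w))$. By the one-color case of Theorem~\ref{thm:main}(II), the support of each color of $T$ is a pipe dream for the corresponding biGrassmannian permutation. So our rule also provides a canonical choice of the overlay in \cite[Conjecture~4.6]{WY}.

\subsection{Parabolic shapes}
The {\bf parabolic shape} of $w$ \cite{Wei17} has one color for each descent $d$ of $w$. This color consists of the boxes of all types $(d,j,r)\in I(w)$. For this shape the inequalities between different colors can be dropped.

\begin{proposition}
Let $\Sh$ be the parabolic shape of $w\in S_n$. Then $\KP(\Sh)$ is unchanged if, in {\rm (K1)} and {\rm (K3)}, the relation $\prec$ is restricted to boxes of the same color.
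\end{proposition}
\begin{proof}
The bijection between tableaux and chains (\ref{eqn:chain}) holds for the restricted relation, with the same proof. So it suffices to show that $C_j(B(v))$ does not grow when we restrict, for each $v$ obtained from $w$ by applying the operators $\pi_h$.

Let $\bx\in B(v)$ have type $(i,j,r)$, and suppose that no $\by\succ\bx$ of the same color lies in $B(v)$. Since $I(v)\subseteq I(w)$, neither $(i,j+1,r)$ nor $(i,j-1,r-1)$ is in $I(v)$. Hence $r_v(i,j+1)\ge r+1$ and $r_v(i,j-1)\ge r$; each inequality is automatic if its triple is not in $\mathbb B$. It follows that $r_v(i,j)=r$, and that $\{v(1),\ldots,v(i)\}$ contains $j+1$ but not $j$. So $\pi_jv=s_jv$ and $r_{s_jv}(i,j)=r+1$. By Proposition~\ref{prop:peel}, $\bx\in C_j(B(v))$.
\end{proof}

In particular, $\mathfrak S_w$ is the generating series for overlays of reverse semistandard tableaux, one for each descent of $w$, subject to a single condition: no entry can be lowered to a number already on its antidiagonal while keeping its own tableau semistandard.

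\subsection{Remaining questions}
Theorems~\ref{thm:main}(IV) and~\ref{thm:hard} leave room for cancellation-free rules on other classes of ASMs. We do not know whether there is one for all $A$ such that $X_A$ is Cohen--Macaulay. We also do not know whether minimality can be replaced by conditions checkable in polynomial time in the multidegree formula of \cite{Wei17} for arbitrary $A$.

\end{document}
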